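\documentclass[aps,preprint,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jy}{\langle y\rangle}
\begin{document}

\title{What guides the soliton? Exact double solutions of a local field equation along arbitrary entangled trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drezet has argued, by a formal matching of near and far fields, that the solitons of a local quintic wave equation follow the trajectories of the de Broglie--Bohm theory. We study the same equation rigorously in the limit of small solitons, with any smooth external electromagnetic potential. The proposed field can approximate a solution in energy only if the trajectory is straight, because acceleration requires a radiation flux at least equal to the rest energy times the proper acceleration. Once such radiation is included, the conclusion holds in a stronger form. Given any $N$ disjoint timelike worldlines over a finite time, with any phases and relative sizes along them, we construct exact smooth solutions of finite energy whose solitons follow these data and satisfy de Broglie's phase harmony and guidance formula in the limit. In particular every timelike, collision-free Bohmian motion, entangled or not, is realized by one local equation. So are motions that quantum mechanics forbids.
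\end{abstract}
\maketitle

\section{Preamble}

De Broglie's double solution program \cite{dB} asks for a field in ordinary space-time whose localized lumps move along the trajectories of the de Broglie--Bohm (dBB) theory \cite{Bohm}. Drezet \cite{Drezet24,Drezet23} proposed a concrete candidate, the complex quintic wave equation with its Lane--Emden solitons. He matched the soliton profile to a half-sum of retarded and advanced waves and concluded that $N$ solitons can follow an entangled dBB motion. The information needed to violate Bell's inequalities \cite{Bell} would then be stored in the Cauchy data. This matching is formal, and no solution is shown to exist.

Later work does not close the gap. Jamet and Drezet \cite{Jamet} guide wavelets of the \emph{linear} wave equation along dBB paths. Darrow \cite{Darrow} obtains Bohmian motion as a nonrelativistic limit for a point particle coupled to a field. Rigorous results on solitons mostly give geodesic or asymptotically inertial motion \cite{Stuart,Kadar}. The closest in spirit is due to Chen, Holmer and Shen \cite{CHS}, who use the quadratic effect of incoming radiation to move a sign-changing stationary state of the real energy-critical equation by a small amount along its conformal orbit. Radiation pressure on solitons is also familiar from perturbation theory \cite{FLR}.

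Here we construct exact solutions of Drezet's equation, without any forcing term, in which any number of solitons undergo arbitrary subluminal changes of velocity and carry prescribed phases. To our knowledge no such result was known even for one soliton.

Section~\ref{s2} shows why the original field must be modified and states the main theorem. Section~\ref{s3} prepares the near and far fields. Section~\ref{s4} assembles the $N$-soliton solution and proves the guidance formula. Section~\ref{s5} discusses Bell's theorem. A lemma on free waves is proved in the Appendix.

\section{Motivations: the momentum conundrum}\label{s2}

We use signature $(+,-,-,-)$, $x=(t,\mathbf x)$ and $D=\partial+ieA$, with $A$ smooth and real. The equation is
\begin{equation}
Pu:=\ell^2D^2u=f(u):=3|u|^4u.\label{NL}
\end{equation}
The field of \cite{Drezet24} is $g_0u/(4\pi\ell)$, with $l_0=\ell$. The Lane--Emden profile $W(y)=\jy^{-1}$, where $\jy=(1+|y|^2)^{1/2}$, satisfies
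\begin{equation}
-\Delta W=3W^5,\qquad \tfrac13\int|\nabla W|^2=\int W^6=\frac{\pi^2}{4}.\label{W}
\end{equation}

A \emph{history} consists of $N$ smooth, disjoint, timelike worldlines $z_j(\tau)$ crossing the slab $0\le t\le T$, together with smooth phases $S_j(\tau)$ and inverse sizes $\alpha_j(\tau)>0$. Here $\tau$ is proper time. We extend these data smoothly to all times, keeping the worldlines disjoint and putting them at rest for large $|t|$. The history and $A$ are fixed while $\ell\to0$.

In thin, mutually separated tubes we use Fermi coordinates $x=z_j(\tau)+\xi^i\mathsf e_i(\tau)$. The metric is $L_j^2d\tau^2-d\xi^2$, where $L_j=1+\mathbf a_j\cdot\xi$ and $\mathbf a_j$ is the proper acceleration. Put
\begin{gather*}
s=\ell^{-1}\int_0^\tau\alpha_j\,d\tau',\qquad y=\alpha_j\xi/\ell,\\
\Theta_j=S_j-e\,\xi^iA(z_j)\cdot\mathsf e_i,\qquad E_j=(\alpha_j/L_j)^{1/2}e^{i\Theta_j}.
\end{gather*}
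Let $I_j$ be the arc of $z_j$ with $-2\le t\le T+2$. Fix a smooth cutoff $\chi_j$, equal to $1$ near $I_j$ and compactly supported in the part $-3<t<T+3$ of tube $j$. Define
\begin{equation}
U=\sum_j\chi_jE_jW(y),\qquad d(x)=1+\ell^{-1}\min_j|\mathbf x-\mathbf z_j(t)|.
\end{equation}
Thus $U$ describes solitons with the prescribed positions, phases and sizes, and $d$ is comparable to $\jy$ in each tube. We measure deviations from $U$ by the energy density
\[
\varepsilon[\phi]=\frac1{2\ell}\Big(\sum_\mu|\partial_\mu\phi|^2+\ell^{-2}|\phi|^6\Big).
\]
The derivatives refer to the orthonormal Fermi frame in Theorem~\ref{cost} and to the laboratory frame elsewhere. With this normalization the soliton has rest energy $\pi^2/4$, whatever its size.

\begin{theorem}\label{cost}
Let $u_\ell$ be any $C^2$ solutions of \eqref{NL} in a fixed tube around a compact arc $I\subset I_j$. Then
\begin{equation}
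\liminf_{\rho\to0}\,\liminf_{\ell\to0}\ \frac1\rho\int_{\tau\in I,\ |\xi|<\rho}\varepsilon[u_\ell-U]\,d^4x\ \ge\ \frac{\pi^2}{4}\int_I|\mathbf a_j|\,d\tau.\label{flux}
\end{equation}
\end{theorem}

\begin{proof}
We make quantitative the usual argument for geodesic motion \cite{GJ}. On solutions, the stress tensor
\[
\mathcal T_{\mu\nu}[u]=\ell^{-1}\big\{\Re(\overline{D_\mu u}D_\nu u)-\tfrac12g_{\mu\nu}(\overline{D_\lambda u}D^\lambda u+\ell^{-2}|u|^6)\big\}
\]
has divergence equal to the Lorentz force density, which is at most $C\ell^{-1}|u||Du|$. Let $B<\infty$ exceed the left side of \eqref{flux}, and put $\phi=u_\ell-U$. We let $\ell\to0$ and then $\rho\to0$, along sequences on which $\int\varepsilon[\phi]\le B\rho$. H\"older's inequality gives $\ell^{-1}\int|\phi|^2\le C\rho^{7/3}$. Also $\ell^{-1}\int|U|^2\to0$ and $\int\varepsilon[U]\le C$.

Take $X=\beta(|\xi|/\rho)\,k^i(\tau)\mathsf e_i$, with $\mathbf k$ smooth, supported inside $I$, and $|\mathbf k|\le1$. The cutoff $\beta$ equals $1$ near $0$, is supported in $[0,1)$, and has $|\beta'|\le1+\epsilon$. Since $|\partial X|\le C/\rho$, the preceding bounds give
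\[
\int\mathcal T^{\mu\nu}[u_\ell]\,\partial_\mu X_\nu=O(\rho^{1/6})+o(1),
\]
where from now on $D$ is replaced by $\partial$ in $\mathcal T$.

The part of $\partial X$ in which $k^i\mathsf e_i$ is differentiated is bounded. There we may replace $u_\ell$ by $U$ at a cost $O(\rho^{1/6})$. By \eqref{W} the spatial stress of $W$ has integral zero, so $\mathcal T^{\mu\nu}[U]\to\frac{\pi^2}4\int\dot z^\mu\dot z^\nu\delta^4(x-z)d\tau$. This part therefore tends to $\frac{\pi^2}{4}\int\mathbf a_j\cdot\mathbf k\,d\tau$.

The part in which $\beta$ is differentiated is supported away from the worldline, where $\int\varepsilon[U]\to0$. There we may replace $u_\ell$ by $\phi$. Only the spatial block of $\mathcal T[\phi]$ enters, and its operator norm is at most $\varepsilon[\phi]$, because the eigenvalues of $\Re(\partial_i\bar\phi\,\partial_k\phi)$ lie in $[0,|\nabla\phi|^2]$. Hence $\frac{\pi^2}4\int\mathbf a_j\cdot\mathbf k\,d\tau\le(1+\epsilon)B$. Optimizing over $\mathbf k$, $\epsilon$ and $B$ proves \eqref{flux}.
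\end{proof}

The field proposed in \cite{Drezet24} has the core of $U$. Its far field is $\ell$ times a fixed Li\'enard--Wiechert potential with the same $1/|\xi|$ singularity. It differs from $U$ by $O(\ell)$, with gradient $O(1/d)$, so the difference has energy $O(\ell)$. By Theorem~\ref{cost}, no solutions approach that field in energy unless the worldlines are straight. Our main result is that radiation with energy of order one suffices for every history.

\begin{theorem}\label{main}
For every history and all sufficiently small $\ell$, Eq.~\eqref{NL} has a smooth solution $u$ on $[0,T]\times\mathbb R^3$, supported in a fixed ball, with the following properties.
\begin{enumerate}
\item[(i)] $|u-U|+\ell|\partial(u-U)|\le C(\ell^{1/2}/d+\ell)$.
\item[(ii)] $\sup_t\int\varepsilon[u-U]\,d^3\mathbf x\le C$.
\item[(iii)] Uniformly on each worldline, the phase $\varphi$ of $u$ satisfies
\[
\varphi=S_j+o(\ell),\qquad \partial\varphi+eA=(\dot S_j+eA\cdot\dot z_j)\,\dot z_j+o(1).
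\]
\item[(iv)] In the sense of distributions,
\[
\ell^{-1}D^2u\ \longrightarrow\ 4\pi\sum_j\int\alpha_j^{-1/2}e^{iS_j}\delta^4(x-z_j)\,d\tau.
\]
\end{enumerate}
The constant $C$ does not depend on $\ell$.
\end{theorem}

By Theorem~\ref{cost}, the bound in (ii) cannot be improved to $o(1)$ if any worldline accelerates.

\section{The double solution program with radiation pressure}\label{s3}

The proof is a gluing construction, in the spirit of \cite{dPKW}. The soliton has five zero modes: three translations, the size and the phase. Each gives a solvability condition. We satisfy the first three through the pressure of a standing wave of amplitude $\ell^{1/2}$ and wavelength of order $\ell$, and the last two through a slower free wave of amplitude $\ell$.

\subsection{Norms and propagators}

Let $[F]_k(x)$ be the $H^k$ norm of $F(x+\ell\,\cdot)$ on the unit ball of $\mathbb R^4$, and put
\[
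\|F\|_k=\sup_x d(x)^{7/2}[F]_k(x),\qquad \|F\|=\|F\|_3.
\]
For functions of $(s,y)\in\mathbb R^4$ we use unit balls and the weight $\jy^{7/2}$. The two versions are uniformly equivalent in the tubes. In four dimensions $H^3$ is an algebra contained in $C^{0,1/2}$, and $H^4\subset C^1$. By interpolation, a family which is bounded in $H^4$ of a ball and tends to zero uniformly also tends to zero in $H^3$ and in $C^1$.

A source $\sigma(s,y)$ is placed on worldline $j$ by $J_j\sigma=\chi_j\alpha_j^2E_j\sigma$. Sources in space-time will be supported, and fields evaluated, in a fixed bounded region, where $\ell d\le C$.

The retarded and advanced inverses of $P$ have the Hadamard form \cite{Friedlander}
\begin{equation}
G^\pm F(x)=\ell^{-2}\int\theta(\pm\zeta^0)\Big[\frac{\gamma(x,\zeta)}{2\pi}\delta(\zeta^2)+\gamma^\pm(x,\zeta)\theta(\zeta^2)\Big]F(x-\zeta)\,d^4\zeta.\label{Had}
\end{equation}
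The coefficients are smooth and independent of $\ell$, with $|\gamma|=1$ and $\gamma(x,0)=1$. For a soliton at rest and $A=0$ these operators become
\[
G_0^\pm\sigma(s,y)=\int\frac{\sigma(s\mp|y-y'|,y')}{4\pi|y-y'|}\,d^3y'.
\]

\begin{lemma}\label{prop}
(a) For every $k$,
\[
[G^\pm F]_k\le C_k\|F\|_k/d,\qquad [G^\pm F]_{k+1}\le C_k\|F\|_k.
\]
The same holds for $G_0^\pm$ on all of $\mathbb R^4$, with $d=\jy$.

(b) In the part $-\frac32\le t\le T+\frac32$ of tube $j$, put $\mathcal D\sigma=E_j^{-1}G^\pm J_j\sigma-G_0^\pm\sigma$. Then $|\mathcal D\sigma|\le C_R\ell^{1/2}\|\sigma\|$ for $|y|\le R$. If $\sigma$ and all its derivatives are $O(\jy^{-5})$, then $[\mathcal D\sigma]_4\le C\ell^{3/4}\jy^{1/2}$.
\end{lemma}

\begin{proof}
(a) Apply Minkowski's inequality to \eqref{Had}. On the cone $\zeta^0=\pm|\boldsymbol\zeta|$, the map $\boldsymbol\zeta\mapsto\mathbf x-\boldsymbol\zeta-\mathbf z_j(t-\zeta^0)$ is bi-Lipschitz, since the speeds stay below a constant less than $1$. The cone term is thus controlled by $\int|y-y'|^{-1}\langle y'\rangle^{-7/2}d^3y'\le C/\jy$. The term with $\gamma^\pm$ is $O(\ell)$, and $\ell\le C/d$. This proves the first bound.

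For the second, work in units of $\ell$. Split $F$ smoothly into a part $F_1$ supported within distance $10$ of the light cone of $x$ and a part vanishing within distance $5$ of it. On the unit ball around $x$, the latter acts only through the smooth kernel $\gamma^\pm$ and contributes $O(\ell)\|F\|_k$ with all derivatives.

For $F_1$ use the energy inequality. Its constant is uniform, because the first- and zeroth-order coefficients of $P$ are $O(\ell)$ and $O(\ell^2)$ and the time interval is $O(1/\ell)$. It bounds the derivatives of orders $1,\dots,k+1$ by $C\sum_{m\le k}\int\|\partial^mF_1(t')\|_{L^2}dt'$. On a spherical shell of bounded thickness at distance $h$ from the nearest particle, $d^{-7/2}$ has $L^2$ norm $O(\langle h\rangle^{-5/2})$. The signed distance from the shell to each particle changes monotonically, at a rate bounded below. The time integral is therefore at most $C\|F\|_k$. Both arguments apply to $G_0^\pm$, which has no lower-order terms.

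(b) Put $\varrho=\ell(|y|+|y'|)$. In the $\ell$-independent coordinates $(\ell s,\ell y)$, the metric on the worldline is $\alpha_j^{-2}$ times the Minkowski metric. The curves $y=\mathrm{const}$ are uniformly timelike, so null-separated points have $|s-s'|\le C|y-y'|$. Taylor's formula then gives
\[
|s-s'|=|y-y'|(1+O(\varrho)),\qquad |\partial_{s'}(x-x')^2|=2\ell^2\alpha_j^{-2}|y-y'|(1+O(\varrho)).
\]
The volume element is $\ell^4\alpha_j^{-4}(1+O(\varrho))\,ds'd^3y'$. The factors $\gamma$, $\chi_j(x')$, $E_j(x')/E_j(x)$ and $\alpha_j(x')/\alpha_j(x)$ are $1+O(\varrho)$, and $\varrho$ is bounded below when $y'$ is outside the tube. Hence, apart from the $O(\ell)\|\sigma\|$ term with $\gamma^\pm$,
\[
|\mathcal D\sigma|\le C\int\frac{\varrho\,\sup_s|\sigma(s,y')|+\operatorname{osc}(y')}{|y-y'|}\,d^3y'.
\]
Here $\operatorname{osc}(y')$ is the largest oscillation of $\sigma(\cdot,y')$ on intervals of length $C\varrho|y-y'|$. The H\"older bound gives the first claim. In the second case the Lipschitz bound gives $|\mathcal D\sigma|\le C\ell\jy$. Interpolate this with $[\mathcal D\sigma]_{16}\le C/\jy$, which follows from (a).
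\end{proof}

Applied to one worldline at a time, (a) also gives $[G^\pm J_j\sigma]_k\le C\ell\|\sigma\|_k$ in the other tubes.

\subsection{The soliton near-field}

Write $V\phi=f'(W)\phi=15W^4\Re\phi+3iW^4\Im\phi$ and $K=VG_0^+$. Real and imaginary parts give two separate scalar problems, which we complexify when using Fourier analysis. The \emph{spectrum} of a function is the support of its Fourier transform in $s$, with time dependence $e^{-i\omega s}$.

Let $Y$ be the space of $s$-independent functions with finite norm $\|\cdot\|$. For spectra in a fixed bounded set, $\|\sigma\|$ is equivalent to $\sup_s\|\sigma(s)\|_Y$. Let $R_\omega$ have kernel $e^{i\omega|y-y'|}/(4\pi|y-y'|)$. If $\sigma$ has spectrum within $\eta$ of $\omega$, then
\begin{equation}
[G_0^\pm\sigma-R_{\pm\omega}\sigma]_3\le C\|(\partial_s+i\omega)\sigma\|\le C\eta\|\sigma\|.\label{band}
\end{equation}
Indeed, the mean value formula in $s$ cancels the denominator, the weight $\jy^{-7/2}$ is integrable, and the last step is Bernstein's inequality. Put $\Lambda W=W/2+y\cdot\nabla W$.

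\begin{lemma}\label{inv}
(a) The operator $1-VR_0$ has a bounded right inverse $\mathcal I$ on the $F\in Y$ which satisfy $\Re\int\bar ZF=0$ for $Z=\partial_1W,\partial_2W,\partial_3W,\Lambda W,iW$.

(b) For each $\eta>0$, the operator $1-K$ is boundedly invertible on the functions of finite norm with spectrum in $|\omega|\ge\eta$.

Both inverses act separately on real and imaginary parts.
\end{lemma}

\begin{proof}
The operator $VR_\omega$ is compact on $Y$, since it gains two derivatives and $4>7/2$. By stereographic projection, the eigenvalues of $-\Delta\phi=\mu W^4\phi$ in $\dot H^1$ are $3,15,35,\dots$. The first two eigenspaces are spanned by $W$ and by $\partial_iW,\Lambda W$ \cite{BE}. The Fredholm alternative gives (a).

Let $\omega\ne0$ be real and $\sigma=VR_\omega\sigma$, and put $r=|y|$. Each partial wave of $rR_\omega\sigma$ is a multiple of the real regular solution of a radial equation, and that solution is asymptotic to a nonzero sinusoid. The partial wave is also asymptotic to a multiple of $e^{i\omega r}$, so it vanishes. Thus $1-VR_\omega$ is invertible.

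We conclude by Wiener's localization argument, as used for wave equations in \cite{BG}. By \eqref{band} and a Neumann series, $1-K$ is invertible for spectra in a small interval around any $\omega\neq0$. For spectra in $|\omega|\ge\omega_1$ we have $\|K\sigma\|\le C\omega_1^{-1}\|\partial_sK\sigma\|\le C\omega_1^{-1}\|\sigma\|$ by Lemma~\ref{prop}(a), so the same holds there when $\omega_1$ is large. A finite smooth partition of unity in $\omega$ commutes with $K$ and gives (b).
\end{proof}

The inverse in (b) is not causal. It selects the solution that stays bounded in both time directions, which is how the unstable mode of the soliton \cite{KS} is kept from growing.

We now compute the radiation pressure. Let $\psi_l(r)\sim\sin(\Omega r-l\pi/2+\delta_l)$, $l=0,1$, be the regular reduced radial solutions for $-\Delta-15W^4$ at energy $\Omega^2$. For $b\in\mathbb R^3$ put
\[
\Phi_b(y)=r^{-1}\big(\psi_0(r)+\psi_1(r)\,b\cdot y/r\big).
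\]
The function $r(\psi_0/r)'$ solves the $l=1$ equation with source $(15W^4)'\psi_0$. Its Wronskian with $\psi_1$ at infinity gives the identity $\int_0^\infty(15W^4)'\psi_0\psi_1dr=\Omega^2\sin(\delta_1-\delta_0)$, known from \cite{GG}. Therefore
\begin{equation}
\int15W^3\Phi_b^2\,\nabla W\,d^3y=\Gamma b,\qquad \Gamma=\frac{2\pi}{3}\Omega^2\sin(\delta_1-\delta_0).\label{force}
\end{equation}
Levinson's theorem \cite{Newton} applies to radial potentials with finite first and second absolute moments on $(0,\infty)$, such as $15W^4$. Modulo $\pi$, it says that $\delta_1(0+)=0$, and that $\delta_0(0+)=\pi/2$ if the regular zero-energy $l=0$ solution is bounded. Here that solution is $r\Lambda W$, which tends to $-1/2$. We may therefore fix $\Omega\in(0,1)$ with $\Gamma\ne0$.

\begin{lemma}\label{local}
Let $0<\eta<\Omega/8$, and let $F(s,y)$ range over a fixed ball for $\|\cdot\|$. There are functions $c(s)$ and $q,w,\sigma,\mathfrak r$ of $(s,y)$, polynomial of degree at most $2$ in $F$ over the reals, such that
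\begin{align}
w&=(G_0^--G_0^+)q+G_0^+Vw,\label{w}\\
\sigma-F&=V(c+G_0^+\sigma)+30W^3w^2+\mathfrak r.\label{sig}
\end{align}
The function $w$ is real. The functions $q$ and $Vw$ are $O(\jy^{-5})$ with all derivatives, and
\[
|\partial_s^kc|\le C_k\eta^k,\qquad\|\sigma\|\le C_\eta,\qquad\|\mathfrak r\|\le C\eta.
\]
Only $C_\eta$ depends on $\eta$. The imaginary parts of $c,\sigma,\mathfrak r$ obey these bounds with an extra factor $\|\Im F\|$.
\end{lemma}

\begin{proof}
Let $F^{\rm lo}$ be obtained from $F$ by a smooth even frequency cutoff at scale $\eta$, equal to $1$ on $|\omega|\le\eta$ and supported in $|\omega|\le2\eta$. Define $b(s)$ by $\Gamma b=-\Re\int F^{\rm lo}\nabla W$, and put
\[
g=F^{\rm lo}+15W^3\Phi_b^2+Vc.
\]
By \eqref{force} and parity, $g$ is orthogonal to $\nabla W$ for any $c$. Since $\int15W^4\Lambda W=-2\pi$ and $\int3W^5=4\pi$, a unique $c(s)\in\mathbb C$ makes $g$ orthogonal to $\Lambda W$ and $iW$ as well. Both $c$ and $g$ are bounded independently of $\eta$ and have spectrum in $|\omega|\le4\eta$. Put
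\[
\sigma=\mathcal Ig+(1-K)^{-1}\big[F-F^{\rm lo}+15W^3\Phi_b^2\cos2\Omega s\big].
\]
Applying \eqref{band} to $\mathcal Ig$, we obtain in norm
\begin{equation}
(1-K)\sigma=F+Vc+30W^3(\Phi_b\cos\Omega s)^2+O(\eta).\label{pre}
\end{equation}

For constant $b$, the function $\Phi_b-R_\Omega(15W^4\Phi_b)$ is a regular solution of the free Helmholtz equation with $l\le1$. It is thus a combination of $\sin(\Omega r)/r$ and its first derivatives. We can write it as $(R_{-\Omega}-R_\Omega)q_b$, with $q_b\in C_c^\infty(\mathbb R^3)$ affine in $b$: take a combination of a radial bump, whose Fourier transform is nonzero at radius $\Omega$, and its first derivatives.

Put $q=\Re(q_{b(s)}e^{-i\Omega s})$. Its spectrum lies in $|\omega|\ge\Omega/2$, so Lemma~\ref{inv}(b) solves \eqref{w} for $Vw$, with a bound independent of $\eta$. Iterating Lemma~\ref{prop}(a) gives $[w]_k\le C_k/\jy$ for all $k$.

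By \eqref{band}, $\Phi_{b(s)}\cos\Omega s$ solves \eqref{w} up to an error which is $O(\eta)$ in $[\,\cdot\,]_3$ and has spectrum in $|\omega|\ge\Omega/2$. Hence $[w-\Phi_b\cos\Omega s]_3\le C\eta$. Both functions decay like $1/\jy$, so \eqref{pre} implies \eqref{sig}. Finally, the imaginary parts of $c,\sigma,\mathfrak r$ are linear functions of $\Im F$ alone.
\end{proof}

\subsection{The soliton far-field}

The functions $c$ of all $N$ solitons must come from a single free wave. For a unit vector $n$, let $\tau_{j,n}(x)$ be the proper time at which $z_j$ meets the null plane $t-n\cdot\mathbf x=\mathrm{const}$ through $x$. It is smooth in $(n,x)$.

\begin{lemma}\label{free}
There is a linear map $H$, independent of $\ell$, taking $h=(h_j)\in\prod_jC^0(I_j)$ to a solution of $D^2Hh=0$ in $-3\le t\le T+3$, supported in a fixed ball. It satisfies $Hh=h_j$ on $I_j$ and
\[
\|Hh\|_{C^k}\le C\|h\|_{C^k}\quad(k\le4),\qquad \sup_t\|\partial Hh\|_{L^2(\mathbb R^3)}\le C\|h\|_{C^0}.
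\]
Uniformly as $x$ approaches a compact arc in the interior of $I_j$,
\begin{equation}
Hh(x)=\frac1{4\pi}\int_{S^2}h_j(\tau_{j,n}(x))\,dn+o(1)\|h\|_{C^0}.\label{avg}
\end{equation}
\end{lemma}

We use this first to remove the slowly decaying error of $U$. In Fermi coordinates,
\[
D^2=L^{-1}D_\tau L^{-1}D_\tau-L^{-1}D_iLD_i,\qquad e^{-i\Theta}D_ie^{i\Theta}=\partial_i+O(|\xi|).
\]
The factor $L^{-1/2}$ in $E$ cancels the first-order term $L^{-1}\mathbf a\cdot\nabla$. After conjugation by $e^{i\Theta}L^{-1/2}$, the operator $D^2$ is therefore $-\Delta_\xi$ plus a polynomial in $\partial_\tau$ and $\xi^i\partial_k$ with smooth coefficients. These vector fields preserve the decay of $W(y)$. Including the cutoff terms, we get
\begin{equation}
PU=\sum_jJ_j(3W^5)+\ell^2Q,\qquad |\partial^kQ|\le C_k\,d^{-1}(\ell d)^{-k}.\label{PU}
\end{equation}
Let $p_0=\ell G^+Q$. Differentiate \eqref{Had} at fixed $\zeta$ and estimate as in Lemma~\ref{prop}(a), now integrating over $|y'|\le C/\ell$. This gives $|p_0|\le C$ and $\ell^k|\partial^kp_0|\le C\ell|\log\ell|$ for $k\ge1$. Subtract from $p_0$ the free wave of Lemma~\ref{free} with the same values on the arcs $I_j$. The result $p$ vanishes on these arcs, so for $-\frac32\le t\le T+\frac32$,
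\begin{equation}
Pp=\ell Q,\qquad|\partial p|\le C|\log\ell|,\qquad[p]_4\le C\min(1,\,d\,\ell|\log\ell|).\label{p}
\end{equation}

\section{The many-body problem}\label{s4}

We now prove Theorem~\ref{main}. The symbol $o(1)$ refers to $\ell\to0$ at fixed $\eta$, uniformly for $F$ in a fixed ball.

\emph{The ansatz.} Let $\mathcal X$ be the real Banach space of complex functions $F$ with $\|F\|<\infty$, supported in $\{-1\le t\le T+1,\ |\mathbf x|\le r_0+t\}$. We take $r_0$ so large that, at these times, all the fields below are supported in this set. Fix a cutoff $\vartheta(t)$ supported in $(-1,T+1)$ and equal to $1$ near $[0,T]$.

Given $F\in\mathcal X$, regard $F_j=\chi_jF/(\alpha_j^2E_j)$ as a function of $(s,y)$, extended by zero. Lemma~\ref{local} supplies $c_j,q_j,w_j,\sigma_j,\mathfrak r_j$. Put $h_j=E_jc_j|_{I_j}$ and
\begin{align}
\tilde w&=\sum_j\big[(G^--G^+)J_jq_j+G^+J_jVw_j\big],\nonumber\\
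v&=Hh-p+G^+\Big[F+\sum_jJ_j(\sigma_j-F_j)\Big],\nonumber\\
u&=U+\ell^{1/2}\tilde w+\ell v.\label{ans}
\end{align}
By \eqref{PU} and \eqref{p}, we have exactly $Pu-f(u)=\ell(F-\mathcal E[F])$, where
\[
\mathcal E[F]=\ell^{-1}f(u)-\sum_jJ_j\big(3\ell^{-1}W^5+\ell^{-1/2}Vw_j+\sigma_j-F_j\big).
\]
It suffices to solve $F=\vartheta\mathcal E[F]$. All estimates below are made on the support of $\vartheta$.

\emph{The field near a core.} Lemmas~\ref{prop} and \ref{free}, with \eqref{w} and \eqref{p}, give
\begin{equation}
[\tilde w]_4\le C/d,\qquad[v]_4\le C_\eta,\qquad[E_j^{-1}\tilde w-w_j]_4\le C\ell^{3/4}\jy^{1/2}\ \text{ in tube }j.\label{b1}
\end{equation}
Let $\tilde c_j(x)$ be the mean over $n$ of $c_j$, evaluated at proper time $\tau_{j,n}(x)$. For fixed $R$, on $|y|\le R$,
\begin{equation}
E_j^{-1}v=\tilde c_j+G_0^+\sigma_j+o(1).\label{b2}
\end{equation}
To see this in the uniform norm, use \eqref{avg}, \eqref{p} and Lemma~\ref{prop}(b). The sources on the other worldlines contribute $O(\ell)$. The leftover source $(1-\sum\chi_j^2)F$ is $O(\ell^{7/2})$ and contributes $O(\ell^{3/2})$. By interpolation, \eqref{b2} also holds in $[\,\cdot\,]_3$ and in $C^1$ of the variables $(s,y)$.

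The values of $s$ at $x$ and at $\tau_{j,n}(x)$ differ by $O(|y|)$. Hence $[\tilde c_j-c_j]_3\le C\min(1,\eta\jy)$, and
\begin{equation}
\|\chi_jV(\tilde c_j-c_j)\|\le C\eta^{1/2}.\label{b3}
\end{equation}
The imaginary part obeys this bound with an extra factor $\|\Im F_j\|$.

\emph{The error.} Expand the polynomial $f$ at $U$. In tube $j$ we have $f(E_j\phi)=\alpha_j^2L_j^{-2}E_jf(\phi)$. The functions $\chi_j-1$ and $L_j-1$ are $O(\ell\jy)$, together with their derivatives in $(s,y)$. The terms of $\mathcal E$ fall into four groups.

\begin{enumerate}
\item The term independent of $F$ is
\[
\mathcal E_0=\sum_jJ_j\big[3\ell^{-1}(\chi_j^4L_j^{-2}-1)W^5\big].
\]
The bracket is real and $O(\jy^{-4})$. Thus $\|\vartheta\mathcal E_0\|\le M-1$ for some $M\ge1$ independent of $\ell$ and $\eta$.

\item The term $\ell^{-1/2}[f'(U)\tilde w-\sum J_jVw_j]$ has norm $O(\ell^{1/4})$, by \eqref{b1}.

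\item By \eqref{sig}, the term $f'(U)v+\frac12f''(U)[\tilde w,\tilde w]-\sum J_j(\sigma_j-F_j)$ equals $\sum J_j[V(\tilde c_j-c_j)-\mathfrak r_j]$ plus
\[
\Big\{f'(U)v-\sum_jJ_jV(\tilde c_j+G_0^+\sigma_j)\Big\}+\Big\{\tfrac12f''(U)[\tilde w,\tilde w]-\sum_jJ_j(30W^3w_j^2)\Big\}.
\]
Both braces are at most $C_\eta d^{-4}$ in $[\,\cdot\,]_3$, so the region $|y|>R$ contributes at most $C_\eta R^{-1/2}$ to their norm. On $|y|\le R$ they tend to zero by \eqref{b1} and \eqref{b2}. Their norm is therefore $o(1)$.

\item Each remaining monomial has $m$ factors $\tilde w$ and $k$ factors $v$, possibly conjugated, with $m/2+k\ge3/2$. It is bounded by $C_\eta\ell^{m/2+k-1}d^{k-5}$. Since $\ell d\le C$, this is at most $C_\eta\ell^{1/2}d^{-7/2}$.
\end{enumerate}
Altogether, in norm,
\begin{equation}
\vartheta\mathcal E[F]=\vartheta\mathcal E_0+\vartheta\sum_jJ_j\big[V(\tilde c_j-c_j)-\mathfrak r_j\big]+o(1).\label{E}
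\end{equation}

\emph{The fixed point.} On $\|F\|\le2M$, Eqs.~\eqref{b3} and \eqref{E} give $\|\vartheta(\mathcal E-\mathcal E_0)\|\le C\eta^{1/2}+o(1)$. Choose first $\eta$ and then $\ell$ so small that this is at most $1/200$. The map $\mathcal E$ is a polynomial in $F$ of degree at most $10$. Markov's inequality for polynomials, applied on line segments, shows that $\vartheta\mathcal E$ has Lipschitz constant at most $1/2$ on $\|F\|\le M$. It maps this ball into itself, so it has a fixed point. The field \eqref{ans} then solves \eqref{NL} near $0\le t\le T$.

\emph{Proof of (i), (ii) and (iv).} Part (i) follows from \eqref{b1}. For (ii), the same bounds give $\|\partial\tilde w\|_{L^2}\le C$. The source of $G^+$ in $v$ has $L^2$ norm $O(\ell^{3/2})$. The energy inequality, \eqref{p} and Lemma~\ref{free} therefore give $\|\partial v\|_{L^2}\le C\ell^{-1/2}$. The sextic term of $\varepsilon$ is controlled by (i). For (iv), write $\ell^{-1}D^2u=\ell^{-3}f(u)$. By (i) we may replace $u$ by $U$ with an error $O(\ell^{1/2})$ in $L^1$, and $\int3W^5=4\pi$ gives the limit.

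\emph{Proof of (iii).} Let $\mu=\max_j\|\Im F_j\|$ at the fixed point. The term $\mathcal E_0$ contributes nothing to $\Im F_j$. Equation~\eqref{E} and the bounds on imaginary parts give $\mu\le C\eta^{1/2}\mu+o(1)$. With $\eta$ fixed small enough, $\mu\to0$. Hence $\Im c_j$ and $\Im\sigma_j$ tend to zero.

By \eqref{b2}, $\Im(E_j^{-1}v)$ is then $o(1)$ in $C^1$ near $y=0$. Since $w_j$ is real, \eqref{b1} shows that $\Im(E_j^{-1}\tilde w)$ is $O(\ell^{3/4})$ there. So $\Im(E_j^{-1}u)$ and its $(s,y)$-gradient are $o(\ell)$, while the real part tends to $W$ in $C^1$. On the worldline this means $\varphi-\Theta_j=o(\ell)$ and $\partial(\varphi-\Theta_j)=o(1)$. There $\Theta_j=S_j$ and $\partial\Theta_j+eA=(\dot S_j+eA\cdot\dot z_j)\dot z_j$, which proves (iii).

The solution found so far lies in $H^4$. For each fixed $\ell$, approximate its Cauchy data in $H^4\times H^3$ by smooth compactly supported data. Continuous dependence and persistence of regularity give a smooth solution on $[0,T]$, arbitrarily close in $C^1$. This completes the proof of Theorem~\ref{main}.\hfill$\square$

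\emph{Entangled dBB motions.} Let $\Psi_N=a_Ne^{iS_N}$ be a smooth solution of the $N$ Klein--Gordon equations $D_j^2\Psi_N=-\omega_0^2\Psi_N$. Consider a motion obeying $\partial_jS_N+eA(z_j)=-\mathcal M_j\dot z_j$, with any smooth synchronization of the particles. Suppose that it is timelike, has $\mathcal M_j>0$, and avoids nodes and collisions.

Apply Theorem~\ref{main} with $\alpha_j=(\mathcal M_j/\omega_0)^{1/2}$, and with $S_j$ equal to $S_N$ along the motion. Parts (i) and (iv) give the $N$-soliton core profile and the singular far-field equation of \cite{Drezet24}. Part (iii) gives phase harmony and the guidance condition that $\partial\varphi+eA$ be tangent to each worldline. With the choice $S_j=\int\partial_jS_N\cdot dz_j$ instead, we obtain
\[
\partial\varphi(z_j)=\partial_jS_N(z_1,\dots,z_N)+o(1).
\]
For $N=1$ the two choices agree up to a constant. The theorem does not depend on how the worldlines were obtained. It applies equally to smooth Bohmian trajectories of particles with spin or interactions, whenever these are timelike and disjoint.

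\section{Discussion: superdeterminism and its price}\label{s5}

Consider a Bell experiment in which the settings are finitely many choices of $A$ in two spacelike separated regions, and the outcomes are the exit channels of two solitons. Choose one history for each combination of settings and outcomes, all agreeing near $t=0$. There are finitely many of them, so Theorem~\ref{main} realizes them all with the same $\ell$. Weighting these solutions by the quantum probabilities reproduces the quantum correlations exactly.

Equation~\eqref{NL} has finite propagation speed. By Bell's theorem, the distribution of the Cauchy data must therefore depend on the settings whenever an inequality is violated. In our solutions this dependence sits entirely in $u-U$, which has relative amplitude $O(\ell^{1/2})$. The superdeterministic picture of \cite{Drezet24} is thus mathematically consistent, once its field is corrected.

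The correction has physical consequences. The force on the soliton comes from radiation at the scale of its core, and by Theorem~\ref{cost} the energy of the guiding field cannot be negligible compared with the rest energy. Moreover, the weights above were arbitrary. The same construction gives correlations beyond the Tsirelson bound, and even signalling ones. The field equation, the persistence of the solitons and the guidance formula for $\varphi$ therefore do not select quantum mechanics. A double solution theory based on \eqref{NL} needs a separate law for the Cauchy data.

Our result concerns a finite, though arbitrary, time interval, and the admissible $\ell$ depends on the history. It does not cover collisions or the tachyonic segments discussed in \cite{Drezet24}. The solitons are linearly unstable \cite{KS}, and we make no stability claim for the solutions constructed.

\appendix
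\section{Free waves with prescribed values on the worldlines}

We prove Lemma~\ref{free}, starting from a superposition of plane waves in the manner of Whittaker \cite{Whittaker}.

\emph{An approximate construction.} Extend $h_j$ to a compactly supported function on $\mathbb R$, boundedly in $C^0,\dots,C^4$. Choose $\beta_n(x)$, smooth in $(n,x)$, with $(D_0+n^iD_i)\beta_n=0$ and $\beta_n=1$ on $I_j$. To do so, take a smooth unimodular solution of this transport equation and divide it by its value at $z_j(\tau_{j,n}(x))$. Then multiply by a wide cutoff in $\mathbf x-nt$, which makes it spatially compact. We obtain
\[
B_jh_j:=\frac1{4\pi}\int\beta_n\,h_j(\tau_{j,n})\,dn,\qquad D^2B_jh_j=\frac1{4\pi}\int(D^2\beta_n)\,h_j(\tau_{j,n})\,dn.
\]
With a time cutoff $\vartheta_1$ equal to $1$ on $[-3,T+3]$, put
\[
H_0h=\sum_j\big(B_jh_j-G^+\vartheta_1PB_jh_j\big).
\]
This is a free wave in the slab, independent of $\ell$. It satisfies the $C^k$ bounds by \eqref{Had}.

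For the energy bound, Plancherel's theorem in polar coordinates gives
\[
\Big\|\nabla\int g(n,n\cdot\mathbf x)\,dn\Big\|_{L^2(\mathbb R^3)}\le C\|g\|_{L^2(S^2\times\mathbb R)}.
\]
Expanding $\beta_n$ in a Fourier series in $\mathbf x$ extends this bound to $B_jh_j$. On each plane wave $\partial_t$ acts as $-n\cdot\nabla$, so the time derivative is covered too. The correction term has a bounded source, and the energy inequality applies to it.

\emph{Compactness.} For $x\notin z_j$, the map $n\mapsto\tau_{j,n}(x)$ is critical only when $z_j(\tau_{j,n})-x$ is proportional to $(1,n)$. This happens for at most two values of $n$. After small caps around them are removed, the two integrals above have smooth kernels in $(x,\tau)$, locally in $x$. The caps contribute arbitrarily little in operator norm. Hence $B_j$ and $D^2B_j$ are compact from $C^0$ to $C^0$ of any compact set disjoint from $z_j$.

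A tube of radius $\epsilon$ around $z_j$ contributes $O(\epsilon^2)$ to $G^+\vartheta_1PB_j$, so this operator is compact on the whole slab. Derivatives have the same form in terms of the derivatives of $h_j$. If $\mathsf R$ denotes restriction to the arcs, we conclude that $\mathsf RH_0=1+\mathcal K$, with $\mathcal K$ compact on each $\prod_jC^k(I_j)$, $k\le4$.

\emph{Density.} We claim that the restrictions of the smooth free waves $(G^+-G^-)g$, $g\in C_c^\infty$, are dense in $\prod_jC^0(I_j)$. Otherwise a nonzero measure $\nu$ on the arcs is orthogonal to all of them. Since $P$ is formally self-adjoint, $G^+\nu=G^-\nu$. This distribution is supported in both the future and the past of the arcs, so it has compact support.

On each arc that carries part of $\nu$, let $(t_j,\mathbf x_j)$ be the earliest point of the support. Choose a distant point $\mathbf x_*$ for which the arrival times $t_j+|\mathbf x_*-\mathbf x_j|$ are distinct. Near the first arrival at $\mathbf x_*$ only one arc contributes. By \eqref{Had} and $|\gamma|=1$, the condition $G^+\nu=0$ is there a homogeneous Volterra equation of the second kind for $\nu$ on that arc. So $\nu$ vanishes near the earliest point of its support, a contradiction.

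\emph{Conclusion.} Compact operators on $\prod_jC^0(I_j)$ are norm limits of finite-rank operators. By density there is a finite-rank map $H_1$ into smooth, spatially compact free waves such that $\mathcal K'=\mathcal K-\mathsf RH_1$ has norm less than $1$ on $C^0$. Then $1+\mathcal K'$ is invertible on $C^0$, and on each $C^k$ by the Fredholm alternative. The map
\[
H=(H_0-H_1)(1+\mathcal K')^{-1}
\]
satisfies $\mathsf RH=1$ and the stated bounds. Near $I_j$, the difference $Hh-B_jh_j$ is a compact operator of $h$ with values in $C^0$, and it vanishes on $I_j$. Equicontinuity and $\beta_n|_{I_j}=1$ give \eqref{avg}.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{dB} L. de Broglie, La m\'ecanique ondulatoire et la structure atomique de la mati\`ere et du rayonnement, J. Phys. Radium \textbf{8}, 225 (1927).
\bibitem{Bohm} D. Bohm, A suggested interpretation of the quantum theory in terms of ``hidden'' variables, Phys. Rev. \textbf{85}, 166 (1952).
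\bibitem{Drezet24} A. Drezet, Whence nonlocality? Removing spooky action at a distance from the de Broglie Bohm pilot-wave theory using a time-symmetric version of de Broglie double solution, arXiv:2312.01992.
\bibitem{Drezet23} A. Drezet, A time-symmetric soliton dynamics \`a la de Broglie, Found. Phys. \textbf{53}, 72 (2023).
\bibitem{Bell} J. S. Bell, \emph{Speakable and Unspeakable in Quantum Mechanics}, 2nd ed. (Cambridge University Press, 2004).
\bibitem{Jamet} P. Jamet and A. Drezet, A time (anti)symmetric approach to the double solution theory, arXiv:2410.22838.
\bibitem{Darrow} D. Darrow, Convergence to Bohmian mechanics in a de Broglie-like pilot-wave system, arXiv:2408.05396.
\bibitem{Stuart} D. Stuart, The geodesic hypothesis and non-topological solitons on pseudo-Riemannian manifolds, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{37}, 312 (2004); S. Yang, On the geodesic hypothesis in general relativity, arXiv:1209.3985.
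\bibitem{Kadar} I. Kadar, A scattering theory construction of dynamical solitons in 3d, arXiv:2403.13891.
\bibitem{CHS} X. Chen, J. Holmer and S. Shen, Radiation and persistent shape dynamics for the five-dimensional energy-critical nonlinear wave equation, arXiv:2611.17243; A counterexample to fixed-profile soliton resolution for the three-dimensional quintic wave equation, arXiv:2611.17291.
\bibitem{FLR} P. Forg\'acs, \'A. Luk\'acs and T. Roma\'nczukiewicz, Negative radiation pressure exerted on kinks, arXiv:0802.0080.
\bibitem{GJ} R. Geroch and P. S. Jang, Motion of a body in general relativity, J. Math. Phys. \textbf{16}, 65 (1975).
\bibitem{dPKW} M. del Pino, M. Kowalczyk and J. Wei, Concentration on curves for nonlinear Schr\"odinger equations, Comm. Pure Appl. Math. \textbf{60}, 113 (2007).
\bibitem{Friedlander} F. G. Friedlander, \emph{The Wave Equation on a Curved Space-Time} (Cambridge University Press, 1975), Ch.~4; P. G\"unther, \emph{Huygens' Principle and Hyperbolic Equations} (Academic Press, 1988).
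\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. \textbf{100}, 18 (1991).
\bibitem{BG} M. Beceanu and M. Goldberg, Strichartz estimates and maximal operators for the wave equation in $\mathbb R^3$, J. Funct. Anal. \textbf{266}, 1476 (2014).
\bibitem{KS} J. Krieger and W. Schlag, On the focusing critical semi-linear wave equation, arXiv:math/0508574.
\bibitem{GG} G. D. Gaspari and B. L. Gyorffy, Electron-phonon interactions, $d$ resonances, and superconductivity in transition metals, Phys. Rev. Lett. \textbf{28}, 801 (1972).
\bibitem{Newton} R. G. Newton, \emph{Scattering Theory of Waves and Particles}, 2nd ed. (Springer, 1982), Ch.~12.
\bibitem{Whittaker} E. T. Whittaker, On the partial differential equations of mathematical physics, Math. Ann. \textbf{57}, 333 (1903).
\end{thebibliography}
\end{document}
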